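\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\OAB}{\mathcal{O}_{A,B}}
\newcommand{\LAB}{\Lambda_{A,B}}
\newcommand{\SAB}{\mathcal{S}^{A,B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Gt}{\mathcal{G}_{\mathrm{tight}}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{noname}[lemma]{}
\numberwithin{equation}{section}

\begin{document}

\title[Katsura algebras as crossed products]{Katsura algebras as inverse
semigroup crossed products: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Exel and Pardo proved that every Katsura algebra $\OAB$ is both an inverse
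semigroup crossed product and the $C^*$-algebra of a groupoid of germs. We give
a short proof, for all row-finite data, which takes place inside $\OAB$ and uses
only Gelfand duality and universal properties. We then derive nuclearity, a
simplicity criterion with no extra hypothesis on $B$, and pure infiniteness.
\end{abstract}
\maketitle

\section{Introduction}

By the theorem of Kirchberg and Phillips, a Kirchberg algebra in the UCT class
is determined up to stable isomorphism by its $K$-groups. Katsura
\cite{Kat1,Kat2} attached a $C^*$-algebra $\OAB$ to a pair of integer matrices,
by generators and relations, and proved that each of these stable isomorphism
classes occurs in his family. A dynamical description of $\OAB$ therefore
describes all such Kirchberg algebras, up to stabilization.

Such a description was found by Exel and Pardo \cite[Corollaries 4.7 and
5.18]{EP1}. The generators of $\OAB$ generate an inverse semigroup $\SAB$, which
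acts on the space $X_A$ of infinite paths in the graph of $A$. If $\G$ is the
groupoid of germs of this action, then
\[
 \OAB\;\cong\;C_0(X_A)\rtimes_\alpha\SAB\;\cong\;C^*(\G).
\]
Their proof constructs a semigroupoid $\LAB$, builds an abstract inverse
semigroup from it, applies the theory of tight representations of \cite{Exel},
and computes the tight spectrum. In \cite{EP2} they replaced the semigroupoid by
a self-similar action of $\Z$ on a graph, and this has become the standard
approach; see \cite{MS,KM} for infinite graphs and groupoid actions. These are
the simplest treatments we know, and their scope is much wider than ours. They
still go from the combinatorics to the algebra. One extends a cocycle to paths,
constructs an abstract inverse semigroup, identifies its tight groupoid, and
compares the representations of that groupoid with the defining relations.

In this paper we go in the other direction, and those steps disappear. Since
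$\SAB$ lies in a $C^*$-algebra, there is no associativity or cocycle identity to
verify, and we never have to decide when two of its elements are equal. Its
idempotents generate a copy of $C_0(X_A)$, so Gelfand duality supplies the
action. Each of Katsura's relations is either an identity in $\SAB$ or an
identity in $C_0(X_A)$, so each holds in the crossed product. Finally, a
compactness argument maps $C^*(\G)$ back to $\OAB$. This gives three
homomorphisms
\[
 \OAB\longrightarrow C_0(X_A)\rtimes_\alpha\SAB\longrightarrow C^*(\G)
 \longrightarrow\OAB ,
\]
of which the first two are onto and whose composition is the identity. No
theorem on tight representations, disintegration, amenability or uniqueness is
used. The matrices may be infinite, and $\G$ need not be Hausdorff.

The ingredients have precedents, and our contribution is the route through them.
Encoding relations among projections in the spectrum of a commutative algebra is
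the method of Exel, Laca and Quigg \cite{ELQ} for partial actions of groups. Li
\cite[Section 5.2]{Li} and Sundar \cite{Sun} use the inverse semigroup inside a
universal algebra for other classes of algebras, and Li compares universal
properties much as we do. Lemma~\ref{Lem:Nonzero} uses the path representation of
Katsura's topological graph \cite{Kat2}. Lemma~\ref{Lem:Local} is a case of
\cite[Lemma 8.4]{Exel}, which is proved there by measure theory and in
\cite[Proposition 4.25]{BKM} by partitions of unity; we give a short proof with
cylinder sets. Our simplicity argument is a compression argument in the manner
of Cuntz \cite{Cuntz} and Archbold and Spielberg \cite{ArS}. For finite
matrices, simplicity of $\OAB$ was characterized in \cite[Section 18]{EP2} when
$\G$ is Hausdorff, and by Aakre and Szak\'acs \cite{AS} in general.

The paper is arranged as follows. Section 2 defines $\OAB$, Section 3 constructs
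the action, and Section 4 proves the main result, Theorem~\ref{Thm:Main}. That
proof is independent of the later sections. Section 5 checks that $\G$ is also
the groupoid which \cite{EP1} attaches to $\LAB$. Sections 6, 7 and 8 treat
nuclearity, simplicity and pure infiniteness. The simplicity criterion removes
Condition (E) from \cite[Theorem 8.1]{EP1} and corrects the necessity part of
that statement.

\section{Summary on Katsura algebras}

In this section we fix notation and show that the generators of $\OAB$ are
nonzero. Throughout the paper $N\in\N\cup\{\infty\}$, and $A,B$ are row-finite
$N\times N$ integer matrices. The entries of $A$ are nonnegative, $A$ has no
zero row, and $B_{i,j}=0$ whenever $A_{i,j}=0$. Put
$\Omega_A=\{(i,j)\mid A_{i,j}\geq1\}$.

\begin{definition}[\cite{Kat1}]\label{Def:OAB}
The algebra $\OAB$ is the universal $C^*$-algebra generated by mutually
orthogonal projections $q_i$, elements $u_i$ with $u_iu_i^*=u_i^*u_i=q_i$, and
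partial isometries $s_{i,j,n}$, for $(i,j)\in\Omega_A$ and $n\in\Z$, such that
\begin{enumerate}
\item[(i)] $s_{i,j,n}u_j=s_{i,j,n+A_{i,j}}$ and
$u_is_{i,j,n}=s_{i,j,n+B_{i,j}}$;
\item[(ii)] $s_{i,j,n}^*s_{i,j,n}=q_j$;
\item[(iii)] $q_i=\sum_{j}\sum_{n=1}^{A_{i,j}}s_{i,j,n}s_{i,j,n}^*$.
\end{enumerate}
Powers $u_i^m$, $m\in\Z$, are taken in the unitary group of $q_i\OAB q_i$.
\end{definition}

\begin{noname}
The graph $E_A$ has the indices $i$ as vertices, and an edge $e=(i,j,n)$ from $i$
to $j$ for each $1\leq n\leq A_{i,j}$. We write $A_e=A_{i,j}$ and $B_e=B_{i,j}$.
A path $\mu=e_1\cdots e_k$ has length $|\mu|=k$ and terminal vertex $r(\mu)$. Put
$s_\mu=s_{e_1}\cdots s_{e_k}$ and $p_\mu=s_\mu s_\mu^*$. A vertex $i$ is a path
of length zero, with $s_i=p_i=q_i$.

The summands in (iii) are projections whose sum is a projection, so they are
mutually orthogonal. This gives the Cuntz--Krieger rules
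\begin{equation}\label{Eq:CK}
 s_\mu^*s_\nu=
 \begin{cases}
 s_\lambda&\text{if }\nu=\mu\lambda,\\
 s_\lambda^*&\text{if }\mu=\nu\lambda,\\
 0&\text{otherwise,}
 \end{cases}
 \qquad\qquad p_\mu=\sum_e p_{\mu e},
\end{equation}
where $e$ runs over the edges starting at $r(\mu)$.

Let $X_A$ be the space of infinite paths, let $x|_k$ be the prefix of length $k$
of $x\in X_A$, and let $Z(\mu)$ be the cylinder of infinite paths beginning with
$\mu$. The cylinders are nonempty and compact open, they form a basis of the
topology, and any two are nested or disjoint.
\end{noname}

Only the first part of the next lemma is needed for the main theorem.

\begin{lemma}\label{Lem:Nonzero}
Every $q_i$ is nonzero. If some infinite path starting at $i$ has $B_e\neq0$ for
all its edges $e$, then $u_i$ has infinite order.
\end{lemma}
\begin{proof}
Let $W$ be the set of sequences $y=(i_0,z_1,i_1,z_2,i_2,\dots)$ with
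$(i_{k-1},i_k)\in\Omega_A$, $z_k\in\T$ and
\[
 z_k^{A_{i_{k-1},i_k}}=z_{k+1}^{B_{i_k,i_{k+1}}}\qquad(k\geq1).
\]
Put $\zeta(y)=z_1^{B_{i_0,i_1}}$. If $y$ begins with $j$ and $(i,j)\in\Omega_A$,
then $(i,z,y)\in W$ for exactly the $A_{i,j}$ solutions of
$z^{A_{i,j}}=\zeta(y)$. For such $y$ define, on $\ell^2(W)$,
\[
 Q_j\delta_y=\delta_y,\qquad U_j\delta_y=\zeta(y)\delta_y,\qquad
 S_{i,j,n}\delta_y=A_{i,j}^{-1/2}\!\!\sum_{z^{A_{i,j}}=\zeta(y)}\!\!
 z^n\delta_{(i,z,y)},
\]
and let these operators vanish on the other basis vectors. Relation (i) holds
because $\zeta(y)=z^{A_{i,j}}$ and $\zeta(i,z,y)=z^{B_{i,j}}$, and (ii) is clear.
Relation (iii) holds because the vectors $S_{i,j,n}\delta_y$,
$1\leq n\leq A_{i,j}$, are an orthonormal basis (the Fourier basis) of the span
of the $\delta_{(i,z,y)}$. So we have a representation of $\OAB$.

Taking all $z_k=1$ shows that $Q_i\neq0$. Along a path with all $B_e\neq0$ we can
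choose $z_1$ freely and solve for $z_2,z_3,\dots$ in turn. Then every point of
$\T$ is an eigenvalue of $U_i$.
\end{proof}

\section{The inverse semigroup $\SAB$ and its action}

Let $\SAB\subseteq\OAB$ consist of $0$ and all products of the generators and
their adjoints. In this section we describe its elements and let it act on
$X_A$.

Given $m\in\Z$ and an edge $(i,j,n)$, write $n+mB_{i,j}=n'+m'A_{i,j}$ with
$1\leq n'\leq A_{i,j}$. Relation (i) gives $u_i^ms_{i,j,n}=s_{i,j,n'}u_j^{m'}$.
Repeating this from left to right along a path $\mu$ from $i$ to $j$, as in
addition with carries, produces a path $m\cdot\mu$ through the same vertices and
an integer $c(m,\mu)$ with
\begin{equation}\label{Eq:Carry}
 u_i^ms_\mu=s_{m\cdot\mu}\,u_j^{c(m,\mu)}.
\end{equation}
The same procedure defines $m\cdot x$ for an infinite path $x$.

\begin{proposition}\label{Prop:Semigroup}
The nonzero elements of $\SAB$ are the monomials $s_\mu u_j^ms_\nu^*$, with
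$r(\mu)=r(\nu)=j$ and $m\in\Z$. Moreover, $\SAB$ is an inverse semigroup, and its
nonzero idempotents are the projections $p_\nu$.
\end{proposition}
\begin{proof}
The generators are monomials, and so is the adjoint of a monomial. By
\eqref{Eq:CK} and \eqref{Eq:Carry},
\[
 (s_\mu u_j^ms_\nu^*)(s_{\nu\lambda}u_k^ls_\eta^*)
 =s_{\mu(m\cdot\lambda)}\,u_k^{c(m,\lambda)+l}s_\eta^* .
\]
Every other product of two monomials is zero or is the adjoint of a product of
this form. A monomial $s=s_\mu u_j^ms_\nu^*$ satisfies $ss^*s=s$ and
$s^*s=p_\nu$, and $p_\nu\neq0$ because $s_\nu^*s_\nu=q_j\neq0$. If $s$ is
idempotent, then it is an idempotent contraction, hence a projection, so
$s=s^*s=p_\nu$. The $p_\nu$ commute by \eqref{Eq:CK}, and thus $\SAB$ is an
inverse semigroup.
\end{proof}

\begin{proposition}\label{Prop:Diagonal}
There is an isomorphism of $C_0(X_A)$ onto the $C^*$-algebra generated by the
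$p_\mu$ which sends $1_{Z(\mu)}$ to $p_\mu$.
\end{proposition}
\begin{proof}
For fixed $k$, both $\{1_{Z(\mu)}\}_{|\mu|=k}$ and $\{p_\mu\}_{|\mu|=k}$ are
families of nonzero orthogonal projections. Hence $1_{Z(\mu)}\mapsto p_\mu$ is an
isometric $*$-isomorphism between their spans. These maps extend one another as
$k$ grows, since $Z(\mu)=\bigsqcup_eZ(\mu e)$ and $p_\mu=\sum_ep_{\mu e}$. The
union of the spans is dense on each side.
\end{proof}

From now on we regard $C_0(X_A)$ as a subalgebra of $\OAB$. An idempotent
$p\in\SAB$ is then the characteristic function of a set $X_p$, which is a
cylinder or is empty.

\begin{proposition}\label{Prop:Action}
There is a unique action of $\SAB$ on $X_A$ by homeomorphisms
$\alpha_s\colon X_{s^*s}\to X_{ss^*}$ such that
\begin{equation}\label{Eq:Cov}
 s^*fs=f\circ\alpha_s\qquad(f\in C_0(X_A)),
\end{equation}
the right side being extended by zero. It is left multiplication on paths: if
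$s=s_\mu u_j^ms_\nu^*$, then $\alpha_s(\nu x)=\mu(m\cdot x)$.
\end{proposition}
\begin{proof}
Conjugation by $s$ or $s^*$ takes idempotents of $\SAB$ to idempotents, so it
maps $C_0(X_A)$ into itself. Therefore $f\mapsto s^*fs$ is an isomorphism
$C(X_{ss^*})\to C(X_{s^*s})$, and Gelfand duality gives a unique $\alpha_s$
satisfying \eqref{Eq:Cov}. The identity $(st)^*f(st)=t^*(s^*fs)t$ says that
$\alpha_{st}=\alpha_s\circ\alpha_t$, domains included. Finally,
\eqref{Eq:Carry} gives $sp_{\nu\lambda}s^*=p_{\mu(m\cdot\lambda)}$, so
$\alpha_s$ maps $Z(\nu\lambda)$ onto $Z(\mu(m\cdot\lambda))$. Letting $\lambda$
run through the prefixes of $x$ gives the formula.
\end{proof}

\section{The crossed product and the groupoid}

We first recall the two constructions that appear in the main theorem.

\begin{noname}[{\cite{Sie}, \cite[Section 9]{Exel}}]
The crossed product $C_0(X_A)\rtimes_\alpha\SAB$ is universal for covariant
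representations. As the sets $X_p$ are compact open, it is the universal
$C^*$-algebra generated by a $*$-homomorphic image $\iota(C_0(X_A))$ and elements
$v_s$, $s\in\SAB$, with
\begin{equation}\label{Eq:Crossed}
 v_sv_t=v_{st},\quad v_s^*=v_{s^*},\quad v_p=\iota(1_{X_p}),\quad
 v_s^*\iota(f)v_s=\iota(f\circ\alpha_s),
\end{equation}
where $p$ is idempotent. In particular $v_0=0$.
\end{noname}

\begin{noname}[{\cite[Sections 3 and 4]{Exel}}]
The groupoid of germs $\G$ consists of the classes $[s,x]$, for $x\in X_{s^*s}$,
where $[s,x]=[t,x]$ if $sp=tp$ for some idempotent $p$ with $x\in X_p$. The
product is $[s,\alpha_t(x)][t,x]=[st,x]$, and the unit space is $X_A$. The sets
$\Theta_s=\{[s,x]\mid x\in X_{s^*s}\}$ are compact open slices (bisections) which
cover $\G$. The convolution algebra $C_c(\G)$ is spanned by the continuous
compactly supported functions on slices, extended by zero. Its enveloping
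$C^*$-algebra is $C^*(\G)$, which contains $C_c(\G)$ and $C_0(X_A)$.

Put $w_s=1_{\Theta_s}$. By the convolution formula, the $w_s$ and the inclusion
of $C_0(X_A)$ satisfy \eqref{Eq:Crossed}. For $f\in C(X_{s^*s})$, the function
$w_sf$ takes the value $f(x)$ at $[s,x]$ and vanishes off $\Theta_s$. By a
partition of unity, these functions span $C_c(\G)$.
\end{noname}

\begin{lemma}\label{Lem:Local}
Let $F\subseteq\SAB$ be finite, and let $f_s\in C(X_{s^*s})$ for $s\in F$. If
$\sum_{s\in F}w_sf_s=0$ in $C_c(\G)$, then $\sum_{s\in F}sf_s=0$ in $\OAB$.
\end{lemma}
\begin{proof}
Let $\varepsilon>0$. Each $x\in X_A$ has a prefix $\lambda$ so long that, for all
$s,t\in F$,
\begin{enumerate}
\item[(a)] $|f_s-f_s(x)|\leq\varepsilon$ on $Z(\lambda)$;
\item[(b)] $sp_\lambda=tp_\lambda$ whenever $[s,x]=[t,x]$.
\end{enumerate}
We claim that $\sum_sf_s(x)\,sp_\lambda=0$. The terms with $x\notin X_{s^*s}$
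vanish. Group the others according to the germ $[s,x]$. Within a group
$sp_\lambda$ is constant by (b), and the coefficients $f_s(x)$ add up to the
value of $\sum_sw_sf_s$ at that germ, which is zero. This proves the claim.

Cover the compact set $\bigcup_{s\in F}X_{s^*s}$ by finitely many such cylinders
$Z(\lambda_l)$, coming from points $x_l$. Keeping only the maximal ones, we may
assume that they are disjoint. Put $f_s'=\sum_lf_s(x_l)p_{\lambda_l}$. Then
$\sum_ssf_s'=0$ by the claim, and $\|f_s-f_s'\|\leq\varepsilon$ by (a). Hence
$\|\sum_ssf_s\|\leq|F|\varepsilon$, and $\varepsilon$ was arbitrary.
\end{proof}

\begin{theorem}\label{Thm:Main}
There are isomorphisms
\[
 \OAB\;\cong\;C_0(X_A)\rtimes_\alpha\SAB\;\cong\;C^*(\G)
\]
under which $s$, $v_s$ and $w_s$ correspond, for every $s\in\SAB$.
\end{theorem}
\begin{proof}
Every relation in Definition~\ref{Def:OAB} except (iii) is an identity in the
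$*$-semigroup with zero $\SAB$, so it is preserved by $s\mapsto v_s$. Relation
(iii) is the identity $1_{Z(i)}=\sum_e1_{Z(e)}$ in $C_0(X_A)$, so it is preserved
too, because $v_p=\iota(1_{X_p})$. Thus there is a $*$-homomorphism
\[
 \varphi\colon\OAB\to C_0(X_A)\rtimes_\alpha\SAB,\qquad\varphi(s)=v_s.
\]
It is onto, since the $1_{X_p}$ generate $C_0(X_A)$.

As the $w_s$ satisfy \eqref{Eq:Crossed}, there is a $*$-homomorphism
\[
 \chi\colon C_0(X_A)\rtimes_\alpha\SAB\to C^*(\G),\qquad
 \chi(v_s\iota(f))=w_sf.
\]
It is onto, since the $w_sf$ span $C_c(\G)$.

By Lemma~\ref{Lem:Local}, $\psi(w_sf)=sf$ defines a linear map $C_c(\G)\to\OAB$.
From \eqref{Eq:Cov} we get $ft=tt^*ft=t(f\circ\alpha_t)$, and therefore
\[
 (sf)(tf')=st\,(f\circ\alpha_t)f',\qquad
 (sf)^*=s^*(\bar f\circ\alpha_{s^*}).
\]
The same computation applies to the $w_s$. So $\psi$ is a $*$-homomorphism, and
it extends to $C^*(\G)$.

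The composition $\psi\chi\varphi$ fixes the generators of $\OAB$, so it is the
identity. Since $\varphi$ and $\chi$ are onto, all three maps are isomorphisms.
\end{proof}

\section{Comparison with the semigroupoid $\LAB$}

In \cite{EP1} the groupoid is first introduced as the tight groupoid
$\G_{\LAB}$ of an abstract inverse semigroup. In this section we check that it is
$\G$, so that Theorem~\ref{Thm:Main} gives that formulation as well.

Let $\Sigma$ be an inverse semigroup with zero, with idempotent semilattice $E$.
Its tight spectrum is the closure of the set of ultrafilters in the space of
filters on $E$, topologized as a subset of $\{0,1\}^E$
\cite[Theorem 12.9]{Exel}. An element $\sigma$ sends a filter $\xi$ containing
$\sigma^*\sigma$ to $\{p\mid\sigma^*p\sigma\in\xi\}$. The groupoid of germs of
this action on the tight spectrum is $\Gt(\Sigma)$.

\begin{proposition}\label{Prop:Tight}
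Suppose that $\Sigma$ is generated, as an inverse semigroup with zero, by
elements $h_i$ and $g_{i,j,n}$ satisfying
\begin{equation}\label{Eq:Lambda}
 g_{i,j,n}h_j=g_{i,j,n+A_{i,j}},\qquad h_ig_{i,j,n}=g_{i,j,n+B_{i,j}}.
\end{equation}
Suppose that there is a homomorphism $\rho\colon\Sigma\to\SAB$ with
$\rho(h_i)=u_i$, $\rho(g_{i,j,n})=s_{i,j,n}$ and $\rho^{-1}(0)=\{0\}$. Then
$\Gt(\Sigma)\cong\G$.
\end{proposition}
\begin{proof}
For $p\in E$ write $X_p=X_{\rho(p)}$. This set is nonempty if $p\neq0$, and every
cylinder occurs because $\rho$ is onto. By compactness, every filter is contained
in one of the filters $\xi_x=\{p\mid x\in X_p\}$. These are pairwise
incomparable, so they are exactly the ultrafilters. The map $x\mapsto\xi_x$
extends to a continuous injection of $X_A\cup\{\infty\}$ into $\{0,1\}^E$,
sending the point at infinity to the empty set. Hence it is a homeomorphism of
$X_A$ onto a closed set of filters. Thus the tight spectrum is $X_A$, and by
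\eqref{Eq:Cov} the action is $\alpha\circ\rho$.

The map $[\sigma,x]\mapsto[\rho(\sigma),x]$ is now a surjective homomorphism
$\Gt(\Sigma)\to\G$ and a local homeomorphism. To see that it is injective, let
$w_\sigma\in C^*(\Gt(\Sigma))$ be the characteristic function of the slice of
$\sigma$. The elements $1_{Z(i)}$, $w_{h_i}$, $w_{g_{i,j,n}}$ satisfy (i) by
\eqref{Eq:Lambda}, and the other relations of Definition~\ref{Def:OAB} because
$w_p=1_{X_p}$. So some $*$-homomorphism on $\OAB$ sends $\rho(\sigma)$ to
$w_\sigma$, and the slice of $\sigma$ depends only on $\rho(\sigma)$. If
$[\rho(\sigma),x]=[\rho(\sigma'),x]$, then $\rho(\sigma p)=\rho(\sigma'p)$ for
some $p\in\xi_x$, and therefore
$[\sigma,x]=[\sigma p,x]=[\sigma'p,x]=[\sigma',x]$.
\end{proof}

The semigroupoid $\LAB$ is generated by symbols $h_i$, from $i$ to $i$, and
$g_{i,j,n}$, from $i$ to $j$, subject to \eqref{Eq:Lambda}. We adjoin an identity
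$h_i^0$ at each vertex. Let $\tau\colon\LAB\to\SAB$ be the multiplicative map
with $\tau(h_i^m)=u_i^m$ and $\tau(g_{i,j,n})=s_{i,j,n}$. We say that $a$ divides
$b$ if $b=ad$ for some $d$.

\begin{lemma}\label{Lem:Lambda}
The semigroupoid $\LAB$ is left cancellative. Two elements $a,b$ have a common
multiple if and only if $\tau(a)^*\tau(b)\neq0$, and then one divides the other.
\end{lemma}
\begin{proof}
After each $h$ is absorbed into a neighbouring $g$, a word with $k\geq1$ letters
$g$ is described by its vertices and a vector $(n_1,\dots,n_k)\in\Z^k$. The only
ambiguity is that an $h$ between two letters $g$ may go to either side. So the
vector is determined precisely modulo the \emph{carries}
$A_l\epsilon_l-B_{l+1}\epsilon_{l+1}$, $l<k$, where $A_l,B_l$ are the matrix
entries at the $l$-th step and $\epsilon_l$ is the standard basis. Left
multiplication by $h_i$ translates the vector. A combination of carries with
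first coordinate zero does not involve the first carry, as $A_1\neq0$. Also
$g_{i,j,n}h_j^m$ determines $m$. Hence each generator can be cancelled on the
left.

If $d$ is a common multiple, the range projections of $\tau(a)$ and $\tau(b)$
both dominate $\tau(d)\tau(d)^*\neq0$, so $\tau(a)^*\tau(b)\neq0$. Conversely,
use carries to write $a=g_\mu h^m$ and $b=g_\nu h^l$ with $\mu,\nu$ paths in
$E_A$. Here a negative power of $h$ is allowed next to a letter $g$, and means
the corresponding shift of its index. If $\tau(a)^*\tau(b)\neq0$, then by
\eqref{Eq:CK} and symmetry we may assume that $\nu=\mu\lambda$, with $l\geq m$ if
$|\lambda|=0$. Then $d=h^{-m}g_\lambda h^l$ belongs to $\LAB$, and $b=ad$.
\end{proof}

In view of the lemma, the inverse semigroup $\mathcal S(\LAB)$ of
\cite[Section 14]{Exel} consists of $0$ and the symbols $ab^*$, where
$a,b\in\LAB$ end at the same vertex. They are multiplied by the rules
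$b^*(bd)=d$ and $(bd)^*b=d^*$, with $b^*a=0$ if neither of $a,b$ divides the
other. By definition $\G_{\LAB}=\Gt(\mathcal S(\LAB))$.

\begin{corollary}
We have $\G_{\LAB}\cong\G$, and hence $\OAB\cong C^*(\G_{\LAB})$.
\end{corollary}
\begin{proof}
The map $\rho(ab^*)=\tau(a)\tau(b)^*$, $\rho(0)=0$, respects the three rules, the
last one by Lemma~\ref{Lem:Lambda}. Each $\rho(ab^*)$ is a monomial, hence
nonzero. Apply Proposition~\ref{Prop:Tight} and Theorem~\ref{Thm:Main}.
\end{proof}

\section{Nuclearity of $\OAB$}

In this section we prove nuclearity, together with a test for faithfulness that
will also be used for simplicity.

Let $\gamma$ be the gauge action of $\T$, given by $\gamma_z(u_i)=u_i$ and
$\gamma_z(s_{i,j,n})=zs_{i,j,n}$. Averaging over $\gamma$ is a faithful
conditional expectation onto the fixed-point algebra $\F$. This algebra is the
closure of $\bigcup_k\F_k$, where $\F_k$ is the closed span of the monomials
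$s_\mu u_j^ms_\nu^*$ with $|\mu|=|\nu|=k$. By \eqref{Eq:CK} and \eqref{Eq:Carry},
\begin{equation}\label{Eq:Core}
 \F_k\subseteq\F_{k+1},\qquad
 \F_k\cong\bigoplus_j\mathcal K\big(\ell^2\{\mu\mid|\mu|=k,\ r(\mu)=j\}\big)
 \otimes C^*(u_j).
\end{equation}

For $\mu=e_1\cdots e_k$ put $A_\mu=\prod_lA_{e_l}$ and $B_\mu=\prod_lB_{e_l}$.
Call a vertex $j$ \emph{null} if $B_\mu=0$ for all sufficiently long paths $\mu$
starting at $j$. If $j$ is not null, then $u_j$ has infinite order, by K\"onig's
lemma and Lemma~\ref{Lem:Nonzero}. If $j$ is null, note that an edge with $B_e=0$
produces the carry $0$, which then stays $0$. So for large $k$ and all $m$,
\begin{equation}\label{Eq:Null}
 u_j^m=\sum_\mu u_j^mp_\mu=\sum_\mu s_{m\cdot\mu}s_\mu^*\qquad(j\text{ null}),
\end{equation}
where $\mu$ runs over the paths of length $k$ starting at $j$.

\begin{lemma}\label{Lem:Faithful}
Let $\pi$ be a representation of $\OAB$ on $\ell^2(Y)$ with gauge-invariant
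kernel. Suppose that each $\pi(u_j)$ is given by a permutation of a nonempty
subset of $Y$, of infinite order if $j$ is not null. Then $\pi$ is faithful.
\end{lemma}
\begin{proof}
Averaging over $\gamma$ shows that a nonzero kernel meets $\F$, and hence some
$\F_k$. By \eqref{Eq:Core} it then meets some $C^*(u_j)$. If $j$ is not null,
the permutation has an infinite orbit or arbitrarily long finite orbits. So
$\pi(u_j)$ has spectrum $\T$, and $\pi$ is faithful on $C^*(u_j)$. If $j$ is
null, then by \eqref{Eq:Null} $C^*(u_j)$ lies in a finite direct sum of matrix
algebras with matrix units $s_\mu s_\nu^*$. None of these is killed by $\pi$,
since every $\pi(q_i)$ is nonzero. So $\pi$ is again faithful on $C^*(u_j)$.
\end{proof}

\begin{theorem}
The algebra $\OAB$ is nuclear, $C^*(\G)=C^*_r(\G)$, and $\G$ is amenable.
\end{theorem}
\begin{proof}
By \eqref{Eq:Core}, $\F$ is nuclear. A $C^*$-algebra is nuclear if its
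fixed-point algebra under a compact group action is nuclear
\cite[Theorem 4.5.2]{BO}. Thus $\OAB$ is nuclear.

Let $L$ be the regular representation of $\OAB=C^*(\G)$ on $\ell^2(\G)$. The
degree $|\mu|-|\nu|$ of a monomial $s=s_\mu u_j^ms_\nu^*$ is determined by
$\gamma_z(s)=z^{\deg s}s$, so it depends only on the germ $[s,x]$. The unitaries
$\delta_g\mapsto z^{\deg g}\delta_g$ implement $\gamma$, and hence $\ker L$ is
gauge-invariant. Each $L(u_j)$ permutes the germs with range in $Z(j)$. It has
the same order as $u_j$, because $L$ is faithful on $C_c(\G)$. By
Lemma~\ref{Lem:Faithful}, $L$ is faithful.

Finally, a second countable \'etale groupoid with nuclear reduced algebra is
amenable; see \cite[Theorem 5.6.18]{BO} for the Hausdorff case and
\cite[Theorems 6.5 and 6.6]{BGHL} in general.
\end{proof}

\section{Simplicity of $\OAB$}

In this section we characterize simplicity by the following three conditions.
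\begin{enumerate}
\item[(C)] For every vertex $i$ and every $x\in X_A$, there is a path from $i$ to
a vertex of $x$.
\item[(L)] Every cycle in $E_A$ has an exit.
\item[(U)] If $j$ is a vertex, $m\neq0$, and $mB_\mu/A_\mu\in\Z$ for all paths
$\mu$ starting at $j$, then $j$ is null.
\end{enumerate}

Each has a dynamical meaning. By Proposition~\ref{Prop:Action}, the orbit of $x$
meets $Z(\mu)$ exactly when there is a path from $r(\mu)$ to a vertex of $x$. So
(C) says that all orbits are dense. A cycle $\kappa$ at $j$ has no exit exactly
when $Z(\kappa)=Z(j)$, and then $Z(j)=\{\kappa\kappa\cdots\}$. For an edge $e$ we
have $m\cdot e=e$ exactly when $mB_e/A_e\in\Z$, and this integer is then the
carry. By induction on the length, the hypothesis in (U) says that $u_j^m$ fixes
every point of $Z(j)$.

For a nonempty invariant set $Y\subseteq X_A$, Theorem~\ref{Thm:Main} provides a
nonzero representation $\pi_Y$ of $\OAB$ on $\ell^2(Y)$. Functions act by
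multiplication, and $\pi_Y(s)\delta_y$ is $\delta_{\alpha_s(y)}$ if
$y\in X_{s^*s}$ and zero otherwise.

\begin{lemma}\label{Lem:Settle}
Assume {\rm(L)} and {\rm(U)}, and let $s\in\SAB$. Every nonempty open set
$V\subseteq X_A$ contains a cylinder $Z(\lambda)$ with
$p_\lambda sp_\lambda\in\{0,p_\lambda\}$.
\end{lemma}
\begin{proof}
If some $x\in V$ is moved by $\alpha_s$ or is outside its domain, then
$p_\lambda sp_\lambda=0$ for all long prefixes $\lambda$ of $x$. Otherwise
$s=s_\mu u_i^ms_\nu^*$ acts as the identity on $V$. Choose
$Z(\lambda)\subseteq V$ with $\lambda$ extending $\nu$. By \eqref{Eq:Carry},
$ss_\lambda=s_{\lambda'}u_j^l$ with $r(\lambda')=r(\lambda)=j$, and
$Z(\lambda')=\alpha_s(Z(\lambda))=Z(\lambda)$.

If $\lambda'\neq\lambda$, one of them is the other followed by a cycle $\kappa$
with $Z(\kappa)=Z(j)$, contradicting (L). So $\lambda'=\lambda$, and $u_j^l$
fixes every point of $Z(j)$. By (U), either $l=0$ or $j$ is null. In both cases
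$u_j^l=q_j$, in the second by \eqref{Eq:Null}. Hence $sp_\lambda=p_\lambda$.
\end{proof}

\begin{lemma}\label{Lem:Compress}
Assume {\rm(C)}, {\rm(L)} and {\rm(U)}. For every nonzero positive $a\in\OAB$
there are $b\in\OAB$ and a path $\lambda$ with $b^*ab=p_\lambda$.
\end{lemma}
\begin{proof}
For each $s$, the cylinders given by Lemma~\ref{Lem:Settle} have dense open
union. Since $\SAB$ is countable, Baire's theorem gives a point $x$ in all these
unions. Let $Y$ be its orbit, and put $\pi=\pi_Y$, $P_k=p_{x|_k}$ and
$\omega(d)=\langle\pi(d)\delta_x,\delta_x\rangle$. For $s\in\SAB$ and large $k$,
$P_ksP_k$ is a scalar multiple of $P_k$. Applying $\omega$ shows that the scalar
is $\omega(s)$. As $\SAB$ spans a dense subspace,
\begin{equation}\label{Eq:Excise}
 \lim_k\|P_kdP_k-\omega(d)P_k\|=0\qquad(d\in\OAB).
\end{equation}
The $P_k$ are gauge-invariant, so $\omega$ is gauge-invariant. Since $\delta_x$
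is cyclic, $\ker\pi$ is gauge-invariant too.

By (C), $Y\cap Z(j)$ is dense in $Z(j)$. So if the permutation $\pi(u_j)$ has
finite order $m$, then $u_j^m$ fixes all of $Z(j)$, and $j$ is null by (U).
Lemma~\ref{Lem:Faithful} now shows that $\pi$ is faithful.

The nonzero positive operator $\pi(a)$ has a nonzero diagonal entry, that is,
$\omega(s^*as)>0$ for some $s\in\SAB$. By \eqref{Eq:Excise}, $d=P_ks^*asP_k$ is
invertible in $P_k\OAB P_k$ for large $k$. Take $b=sd^{-1/2}$ and $\lambda=x|_k$.
\end{proof}

\begin{theorem}\label{Thm:Simple}
The algebra $\OAB$ is simple if and only if {\rm(C)}, {\rm(L)} and {\rm(U)} hold.
\end{theorem}
\begin{proof}
Assume the three conditions. By Lemma~\ref{Lem:Compress}, a nonzero ideal
contains some $p_\lambda$, and hence every $sp_\lambda s^*$. By (C), the supports
of these projections cover $X_A$. So the ideal contains $C_0(X_A)$, in particular
every $q_i$, and it is all of $\OAB$.

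Conversely, if $\OAB$ is simple then every $\pi_Y$ is faithful. Taking for $Y$
the orbit of $x$, the fact that $\pi_Y(q_i)\neq0$ gives (C). Now let
$\pi=\pi_{X_A}$. A cycle $\kappa$ at $j$ without exit would give
$\pi(s_\kappa)=\pi(q_j)$, whereas the gauge action shows that $s_\kappa\neq q_j$.
This proves (L). Under the hypothesis of (U) we have $\pi(u_j^m)=\pi(q_j)$. So
$u_j$ has finite order, and $j$ is null.
\end{proof}

Condition (E) of \cite{EP1} asks that $B_{i,j}\neq0$ for all $(i,j)\in\Omega_A$.
It implies that no vertex is null, and we obtain the following.

\begin{corollary}\label{Cor:E}
Under Condition {\rm(E)}, $\OAB$ is simple if and only if {\rm(C)} and {\rm(L)}
hold and, for every vertex $j$ and every $m\neq0$, some path $\mu$ starting at
$j$ has $mB_\mu/A_\mu\notin\Z$.
\end{corollary}

\begin{remark}\label{Rem:Compare}
Besides (E) and (L), \cite[Theorem 8.1]{EP1} lists two conditions. The first is
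that $A$ is irreducible. The second is that each fixed point of each $u_j^m$,
$m\neq0$, has arbitrarily long prefixes $\lambda$ with a one-edge extension
satisfying $mB_{\lambda e}/A_{\lambda e}\notin\Z$. The first implies (C) and the
second implies (U), so Theorem~\ref{Thm:Simple} contains the sufficiency part of
that statement.

Neither condition is necessary. By Corollary~\ref{Cor:E}, both pairs
\[
 A=\begin{pmatrix}2&0\\1&0\end{pmatrix},\
 B=\begin{pmatrix}1&0\\1&0\end{pmatrix}
 \quad\text{and}\quad
 A=\begin{pmatrix}1&1\\2&0\end{pmatrix},\
 B=\begin{pmatrix}1&1\\1&0\end{pmatrix}
\]
give simple algebras. In the first, $A$ is reducible. In the second, $u_1$ fixes
the path that repeats the loop at the vertex $1$, and
$B_{\lambda e}/A_{\lambda e}=1$ for every one-edge extension of a prefix
$\lambda$.
\end{remark}

\section{Pure infiniteness of $\OAB$}

Recall that a simple $C^*$-algebra is purely infinite if each nonzero hereditary
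subalgebra contains an infinite projection. Lemma~\ref{Lem:Compress} reduces
this to a statement about the $p_\lambda$.

\begin{theorem}\label{Thm:PI}
If $\OAB$ is simple and $E_A$ has a cycle, then $\OAB$ is purely infinite.
\end{theorem}
\begin{proof}
Conditions (C), (L) and (U) hold by Theorem~\ref{Thm:Simple}. Let $\kappa$ be a
cycle at $i$. It has an exit, so $q_i\sim p_\kappa\lneq q_i$, and $q_i$ is
infinite. Given a path $\lambda$, condition (C) applied to $\kappa\kappa\cdots$
yields a path $\mu$ from $r(\lambda)$ to $i$. Hence
$p_\lambda\geq p_{\lambda\mu}\sim q_i$ is infinite. For nonzero positive $a$,
choose $b$ and $\lambda$ as in Lemma~\ref{Lem:Compress}. Then
$a^{1/2}bb^*a^{1/2}$ is a projection in $\overline{a\OAB a}$ equivalent to
$p_\lambda$, so it is infinite.
\end{proof}

A cycle exists whenever $N$ is finite or $A$ is irreducible. With
Remark~\ref{Rem:Compare}, this recovers \cite[Theorem 9.7]{EP1}. It also recovers
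Katsura's criterion \cite[Proposition 2.10]{Kat1}, without Condition (E). Indeed,
suppose that $A$ is irreducible, $A_{i,i}\geq2$ and $B_{i,i}=1$ for all $i$. Then
(C) and (L) are clear, and (U) holds because a path of $k$ loops at $j$ has
$mB_\mu/A_\mu=m/A_{j,j}^k$.

\end{document}
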